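\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\pt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title{Uniform convergence on adaptive and Shishkin meshes for an
$n$-dimensional singularly perturbed convection-diffusion problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A convection-diffusion equation with variable coefficients and a small diffusion
parameter is considered in the $n$-dimensional unit cube, without compatibility
conditions on the data. A simple adaptive algorithm, which starts from a uniform mesh
and is not told where the layers are, is shown to converge in the maximum norm
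uniformly in the small parameter. To our knowledge, results of this type were
available only in one dimension. The uniform order of the classical upwind scheme on
Shishkin meshes is also determined. Up to logarithmic factors, it is $1$ for one
convective direction and $\frac12$ for several. Both results follow from an error
estimate on general tensor-product meshes, which rests on $L_1$ bounds for the
derivatives of frozen-coefficient Green's functions.
\end{abstract}

\section{Introduction}

We study finite difference approximations, in the cube $\Omega=(0,1)^n$ with $n\ge2$,
of the problem
\begin{subequations}\label{eq:Lu}
\begin{align}
 Lu:=-\eps\triangle u+\sum_{k=1}^m a_k(x)\,\pt_k u+b(x)\,u&=f(x)\quad\mbox{in }\Omega,\\
 u&=0\qquad\;\,\mbox{on }\pt\Omega .
\end{align}
\end{subequations}
Here $1\le m\le n$, the parameter $\eps>0$ is small, $a_k\in C^2(\bar\Omega)$, the
functions $b$ and $f$ are Lipschitz continuous, and
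\begin{equation}\label{assmns}
 0<\alpha\le a_k(x)\le a^*,\qquad b(x)\ge0\qquad\mbox{for }x\in\bar\Omega .
\end{equation}
We call the directions $k\le m$ \emph{convective} and the directions $k>m$
\emph{characteristic}. In general, $u$ has exponential layers at the faces $x_k=1$
for $k\le m$, and parabolic layers at the faces $x_k=0,1$ for $k>m$. It also has edge
singularities, since no compatibility conditions are imposed. For $n=2$, the cases
$m=1$ and $m=2$ are the two standard model problems of the subject
\cite{Linss,RST08}. We address two open questions on maximum-norm error bounds that
are \emph{uniform in $\eps$}.

The first question is whether such bounds can be achieved by a mesh that is generated
from the computed solution. In one dimension this was proved by Kopteva and Stynes
\cite{KS01}, using the a posteriori estimate of \cite{Kopt01}; see \cite{CK11} for a
reaction-diffusion analogue. In higher dimensions, maximum-norm a posteriori estimates
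are given by Franz \cite{Franz14} for an upwind scheme with $n=2$, $m=1$, and by
Demlow, Franz and Kopteva \cite{DFK23} for finite elements, under hypotheses on the
Green's function. These estimates involve the factor $|\ln\eps|$, and they do not show
that an adaptive process will make the estimator small on a mesh of moderate size.
Adaptive refinement is among the open problems discussed by Roos and Stynes
\cite{RS15}. For all $n$ and $m$, we prove that bisection with tolerance $\eta$ stops
with $\OO(\eta^{-1}+|\ln\eps|)$ intervals in each direction, and with an error bound
that depends on $\eta$ only.

The second question concerns the upwind scheme on a Shishkin mesh with $N$ intervals
in each direction. For $n=2$, almost first-order convergence is known under
compatibility conditions at the corners \cite{LS01,ORS08,RST08}. Without such
conditions, the derivative bounds of Kellogg and Stynes \cite{KSt05} and the error
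bound $\OO(N^{-1}\ln^2N)$ of Andreev \cite{And10} are restricted to $n=2$, $m=1$ and
constant coefficients. For variable coefficients and any $n$, Shishkin obtained
uniform convergence of a low fractional order \cite{Shi92}; see also the survey
\cite{KO10}. We prove the bounds $\OO(N^{-1}\ln^2N)$ for $m=1$ and
$\OO(N^{-1/2}\ln^{3/2}N)$ for $m\ge2$, and show that both powers of $N$ are
\emph{sharp}.

Our main tool is taken from Franz and Kopteva \cite{FK12,FK22}. They bound the
derivatives of the Green's function in the $L_1$ norm by freezing the coefficients at
the source point and applying the method of images. The freezing error is controlled
by bounds weighted with the distance to that point, and streamwise derivatives are
recovered from a one-dimensional problem. We follow this route, but freeze only the
crosswind variables and spread the source slightly in these variables. This replaces
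$|\ln\eps|$ by $|\ln\eta|$. We combine the resulting bounds with a representation of
the residual that involves only first differences of the computed solution, and with
a priori bounds for these differences on general meshes. No decomposition of $u$ is
needed.

Section~\ref{sec:def} defines the schemes and states the results, of which
Theorem~\ref{thm:main} is the basic one. The differences of the computed solution are
bounded in Section~\ref{sec:discrete}, and its residual is represented in
Section~\ref{sec:residual}. The frozen-coefficient Green's functions are estimated in
Section~\ref{sec:green}. We then prove Theorem~\ref{thm:main} in
Section~\ref{sec:main_proof} and apply it to adaptive and Shishkin meshes in
Section~\ref{sec:meshes}. Section~\ref{sec:general} comments on extensions.
\smallskip

\textit{Notation.} Positive constants $C$ and $c$ may depend on $n$ and on the data
$a_k$, $b$, $f$, but \emph{not on $\eps$, the mesh or the tolerance}; subscripted
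constants keep their values. We write $v\lesssim w$ for $v\le Cw$, and $v=\OO(w)$ for
$|v|\le Cw$. The $L_p$ norm is $\|\cdot\|_p$; for a measure, $\|\cdot\|_1$ is its
total variation. The Dirac mass at $t$ is $\delta_t$. A number $\beta\in(0,\alpha)$
is fixed once and for all. We always assume $\eps\le\eps_0$, where $\eps_0$, like
$h_0$ below, is a sufficiently small constant.

\section{Definition of the schemes. Main results}\label{sec:def}

We use tensor-product meshes, and drop the index $k$ when one direction is discussed.
Its nodes are $0=t_0<\dots<t_N=1$, and $h_i:=t_i-t_{i-1}$,
$\hbar_i:=\frac12(h_i+h_{i+1})$. Set
\[
 \nu=\nu_k:=\eps\quad\mbox{for }k\le m,\qquad\qquad
 \nu=\nu_k:=\sqrt\eps\quad\mbox{for }k>m .
\]
A mesh is called \emph{admissible} if all $h_i\le h_0$ and
\begin{subequations}
\begin{align}
 h_{i+1}&\le2h_i&&\mbox{if }k\le m,\label{M_conv}\\
 h_i&\le2\nu&&\mbox{if }k>m\mbox{ and }
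   0<{\rm dist}\bigl([t_{i-1},t_i],\{0,1\}\bigr)<\nu .\label{M_char}
\end{align}
\end{subequations}

For a mesh function $U$, let $p_i=p^{(k)}_i=D_kU_i:=(U_i-U_{i-1})/h_i$ on each mesh
line in the direction $k$. The computed solution vanishes on $\pt\Omega$ and, at the
interior nodes, satisfies
\begin{equation}\label{scheme}
 L^hU:=\sum_{k=1}^nA_kU+bU=f,\qquad
 A_kU_i:=-\eps\,\frac{p_{i+1}-p_i}{d_i}+a_k\,\tilde p_i ,
\end{equation}
where $d_i:=h_i-\gamma_i+\gamma_{i+1}$ and
$\tilde p_i:=(1-\omega_i)p_i+\omega_ip_{i+1}$. The tilde has the same meaning for
other sequences. For $k>m$ we set $a_k:=0$, $\gamma_i:=\frac12h_i$ and $\omega_i:=0$.
For $k\le m$ we consider two choices.
\begin{itemize}
\item[(U)] $\gamma_i:=\frac12h_i$ and $\omega_i:=0$. Then $d_i=\hbar_i$, and
\eqref{scheme} is the classical \emph{upwind scheme}.
\item[(H)] $\gamma_i:=\frac12h_i$ if $a^*h_i\le\eps$, otherwise $\gamma_i:=0$; and
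$\omega_i:=\gamma_{i+1}/d_i$. This is a \emph{hybrid scheme} in the spirit of
\cite{Spa72}, with central fluxes on short intervals and upwind fluxes on long ones.
\end{itemize}
In both cases, on an admissible mesh,
\begin{equation}\label{d_bounds}
 {\textstyle\frac12}h_i\le(1-\omega_i)d_i\le d_i\le2h_i,\qquad
 a^*\omega_id_i\le{\textstyle\frac12}\eps\qquad\mbox{for }k\le m .
\end{equation}
So $A_kU_i=-\chi_i(p_{i+1}-p_i)+a_kp_i$ with $\chi_i:=\eps/d_i-a_k\omega_i>0$, and
$L^h$ obeys the discrete maximum principle. As $L^hx_k\ge\alpha$ and $Lx_k\ge\alpha$
for $k\le m$, the solution $U$ exists, is unique, and
\begin{equation}\label{U_bound}
 |U|\le\alpha^{-1}\|f\|_\infty\,x_k,\qquad |u|\le\alpha^{-1}\|f\|_\infty\,x_k
 \qquad\mbox{for }k\le m .
\end{equation}

Let $U^I$ be the multilinear interpolant of $U$. Let $M_i$ be the maximum of $|p_i|$
over all mesh lines in the direction $k$, with $M_0=M_{N+1}:=0$. Define the computable
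quantities
\[
 \eta_{k,i}:=h_i(1+M_i)+\min\{h_i,\nu\}\,(M_{i-1}+M_{i+1}),\qquad
 \zeta_k:=\sum_{i=1}^{N-1}|h_{i+1}-h_i|\,M_i ,
\]
and the exponent
\[
 \theta:=1\quad\mbox{if }m=1,\qquad\qquad
 \theta:={\textstyle\frac12}\quad\mbox{if }m\ge2 .
\]

\begin{thm}\label{thm:main}
Let $U$ be computed by {\rm(U)} or {\rm(H)} on an admissible mesh. Then
\begin{subequations}
\begin{equation}\label{sum_eta}
 \sum_i\eta_{k,i}\le C\qquad\mbox{for }k=1,\dots,n .
\end{equation}
Furthermore, let $\eta\ge\max_{k,i}\eta_{k,i}$, and in the case {\rm(U)} let also
$\eta\ge\max_{k\le m}\zeta_k$. Then
\begin{equation}\label{main_est}
 \|U^I-u\|_\infty\le C\,\eta^{\theta}\ln(2+1/\eta).
\end{equation}
\end{subequations}
\end{thm}

The bound \eqref{sum_eta} plays the role of the arc-length bound in \cite{KS01}.
Together with \eqref{main_est}, it shows that equidistribution gives uniform
convergence.

\begin{cor}
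Let {\rm(H)} be used on an admissible mesh with $N$ intervals in each direction. If
$\eta_{k,i}\le CN^{-1}\sum_j\eta_{k,j}$ for all $k$ and $i$, then
$\|U^I-u\|_\infty\lesssim N^{-\theta}\ln N$.
\end{cor}

No assumption of this kind is needed for the following algorithm.
\medskip

\noindent\textbf{Algorithm} (with a tolerance $\eta\in(0,h_0]$).
\begin{enumerate}
\item In each direction take the uniform mesh with a step $2^{-J}\in(\frac12\eta,\eta]$.
\item Compute $U$ by (H). Stop if all $\eta_{k,i}\le\eta$.
\item Bisect every interval with $\eta_{k,i}>\eta$. Then, as long as some interval is
more than twice as long as one of its neighbours, bisect it. Return to step 2.
\end{enumerate}

\begin{thm}\label{thm:adapt}
The algorithm stops after at most $C(\eta^{-1}+|\ln\eps|)$ passes, and all its meshes
have at most $C(\eta^{-1}+|\ln\eps|)$ intervals in each direction. The final solution
satisfies \eqref{main_est}. So does its interpolant on a computable submesh with at
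most $C\eta^{-1}$ intervals in each direction.
\end{thm}

Next, let $N$ be a multiple of $4$ and fix $\sigma_0\ge1$. The \emph{Shishkin mesh} is
piecewise uniform. For $k\le m$ it has $\frac12N$ intervals in each of $[0,1-\sigma']$
and $[1-\sigma',1]$. For $k>m$ it has $\frac14N$, $\frac12N$ and $\frac14N$ intervals
in $[0,\sigma'']$, $[\sigma'',1-\sigma'']$ and $[1-\sigma'',1]$, respectively. Here
\[
 \sigma':=\min\{{\textstyle\frac12},\,\sigma_0\beta^{-1}\eps\ln N\},\qquad
 \sigma'':=\min\{{\textstyle\frac14},\,2\sigma_0\sqrt\eps\,\ln N\}.
\]

\begin{thm}\label{thm:shishkin}
There is $N_0$, independent of $\eps$, such that on the Shishkin mesh with $N\ge N_0$
both schemes satisfy
\[
 \|U^I-u\|_\infty\le C\begin{cases}N^{-1}\ln^2N&\mbox{if }m=1,\\
 N^{-1/2}\ln^{3/2}N&\mbox{if }m\ge2.\end{cases}
\]
\end{thm}

These powers of $N$ cannot be improved, even for polynomial data.

\begin{thm}\label{thm:lower}
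Let $a_1=\dots=a_m=1$ and $b=0$. Let $f=x_1$ if $m=1$, and $f=1$ if $m\ge2$. Then on
the Shishkin mesh with $N\ge N_0$ both schemes satisfy
$\liminf_{\eps\to0}\|U^I-u\|_\infty\ge cN^{-\theta}$.
\end{thm}

\section{Bounds for the discrete solution}\label{sec:discrete}

In Sections~\ref{sec:discrete}--\ref{sec:main_proof} the mesh is admissible. We start
with discrete layer functions of the usual product type (cf.\ \cite{Linss}).

Let $k\le m$. For $0<\lambda\le a^*/\eps$ define $E=E^\lambda$ by
\[
 E_1=1,\qquad E_{i+1}-E_i=\lambda d_i\tilde E_i\quad\mbox{for }1\le i<N .
\]
By \eqref{d_bounds}, $\lambda\omega_id_i\le\frac12$. So $E$ is positive and
increasing, and $E_i\le\tilde E_i\le2E_i$. For a nodal function $Z$ of $x_k$ we have
\begin{equation}\label{AZ}
 D_kZ=E^\lambda\quad\Longrightarrow\quad A_kZ_i=(a_k-\eps\lambda)\,\tilde E^\lambda_i .
\end{equation}
Let $P=P^{(k)}$ be the multiple of $E^{\beta/\eps}$ with $P_N=(\eps+h_N)^{-1}$, and
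set $Z^{(k)}_i:=\sum_{j\le i}h_jP_j$.

Let $k>m$. Define $S$ by $A_kS+S=0$, $S_0=1$, $S_N=0$, and set $Q:=-D_kS$. Define $S'$
and $Q':=D_kS'$ in the same way, with the two boundary values interchanged. All bounds
for $Q$ have mirror versions for $Q'$.

\begin{lem}\label{lem:layer}
For $k\le m$ one has
\begin{subequations}
\begin{gather}
 P_{i+1}\ge(1+\beta d_i/\eps)\,P_i,\qquad
 P_i\le\eps^{-1}\prod_{j=i}^N(1+ch_j/\eps)^{-1},\label{P_prod}\\
 Z^{(k)}_i\lesssim\eps P_{i+1}\lesssim\frac{\eps}{\eps+1-t_i}\quad\mbox{for }i<N,
 \qquad Z^{(k)}_N\lesssim1 .\label{Z_bound}
\end{gather}
For $k>m$ one has
\begin{gather}
 0\le Q_N\le\dots\le Q_1\lesssim\nu^{-1},\qquad \sum_ih_iQ_i=1,\label{Q_bound}\\
 (t_i-t_j)\,Q_i\le T_j:=\prod_{l=1}^j\Bigl(1+\frac{h_l}{2\nu}\Bigr)^{-1}
 \quad\mbox{for }0\le j<i .\label{Q_decay}
\end{gather}
\end{subequations}
\end{lem}

\begin{proof}
The bounds \eqref{P_prod} follow from $\tilde P_i\ge P_i$ and $d_i\ge\frac12h_i$.
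Summing $h_jP_j\le2d_j\tilde P_j=2\beta^{-1}\eps(P_{j+1}-P_j)$, and using
\eqref{P_prod} and $h_NP_N\le1$, gives \eqref{Z_bound}.

For $k>m$ we have $D_kT=-T/(2\nu)$, so
$-A_kT_i=h_{i+1}T_{i+1}/(4\hbar_i)\le T_i$. Hence $0\le S\le T\le1$ by the maximum
principle. Also $Q_j-Q_{j+1}=\hbar_jS_j/\eps\ge0$ and $Q_N\ge0$. This gives
$(t_i-t_j)Q_i\le S_j-S_i\le T_j$, while $\sum h_iQ_i=S_0-S_N=1$. Finally, let $J$ be
the first index with $t_J\ge\nu$. Then $Q_J\le\nu^{-1}$ by \eqref{Q_decay}, and
$\sum_{j<J}\hbar_j\le3\nu$ by \eqref{M_char}. So $Q_1\le Q_J+3\nu/\eps\le4\nu^{-1}$.
\end{proof}

\begin{lem}\label{lem:M}
For both schemes,
\begin{equation}\label{M_bound}
 M_i\lesssim1+P_i\quad\mbox{if }k\le m,\qquad\quad
 M_i\lesssim1+Q_i+Q_i'\quad\mbox{if }k>m .
\end{equation}
\end{lem}

\begin{proof}
Let $Y:=e^{Kx_1}$. The large constant $K$ is fixed in part (iii), after which $\eps_0$
and $h_0$ are chosen so that $K\eps_0$ and $K^2h_0$ are small. The unsubscripted
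constants in parts (i)--(iii) do not depend on $K$. Since $\hbar_i\le3d_i$ for $k=1$,
we have $A_1Y\ge(\alpha K/e-3e\,\eps K^2)Y\ge cKY\ge Y$.

(i) We first bound $p_1$ and $p_N$. Let $k\le m$. Then $|p_1|\le C$ by
\eqref{U_bound}. Take $E=E^{a^*/\eps}$ and $Z_i=\sum_{j\le i}h_jE_j$. As $Z$ is
convex, $B:=x_k-Z/Z_N$ is nonnegative, and $L^hB\ge\alpha$ by \eqref{AZ}. So
$|U|\le CB$, and $|p_N|\le CE_N/Z_N$. Now $Z_N\ge h_NE_N$ and $Z_N\ge E_1$, while
$E_N-E_1\le4a^*\eps^{-1}Z_N$. Therefore $|p_N|\le C_1P_N$.

Let $k>m$. Then $L^h[(1-S)Y]\ge(1-S)Y+SY\ge1$, so $|U|\le\|f\|_\infty(1-S)Y$, and
likewise with $S'$. Taking $C_1\ge\|f\|_\infty$, we get $|p_1|\le C_1YQ_1$ and
$|p_N|\le C_1YQ'_N$.

(ii) Apply $D_k$ to \eqref{scheme}. For $2\le i\le N-1$ this gives
$\LL_kp^{(k)}=\psi_k$, where
\begin{gather*}
 \LL_kp_i:=\frac{-\chi_i(p_{i+1}-p_i)+\chi_{i-1}(p_i-p_{i-1})
   +a_{k,i}\,p_i-a_{k,i-1}\,p_{i-1}}{h_i}+\sum_{l\ne k}A_lp_i+bp_i,\\
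 \psi_k:=D_kf-(D_kb)\,U-\sum_{l\le m,\;l\ne k}(D_ka_l)\,\tilde p^{(l)} .
\end{gather*}
The coefficients of $A_l$ and $b$ are taken at the node $i$, while $U$ and
$\tilde p^{(l)}$ in $\psi_k$ are taken at the node $i-1$. The off-diagonal entries of
$\LL_k$ are nonpositive.

Let $k\le m$, $\eps\lambda\le\beta$ and $E=E^\lambda$. By \eqref{d_bounds} and
\eqref{M_conv},
\[
 \tilde E_i-\tilde E_{i-1}\ge E_i-\tilde E_{i-1}
 =(1-\omega_{i-1})\lambda d_{i-1}\tilde E_{i-1}
 \ge{\textstyle\frac14}\lambda h_i\tilde E_{i-1}.
\]
So \eqref{AZ} yields
\begin{equation}\label{LE}
 \LL_kE^\lambda_i\ge\bigl({\textstyle\frac14}(\alpha-\beta)\lambda-C\bigr)\tilde E^\lambda_{i-1}.
\end{equation}
In particular, $\LL_kP^{(k)}\ge0$. For $k>m$ we have
$\LL_k(YQ)=Q\,(A_1Y+bY-Y)\ge0$, and likewise for $Q'$. For any $k$ and any $l\le m$
with $l\ne k$, \eqref{AZ} and \eqref{Z_bound} give
$\LL_kZ^{(l)}\ge(\alpha-\beta)\tilde P^{(l)}-C$.

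Set $Y^{(k)}:=Y$ for $k\ne1$, and let $Y^{(1)}:=E^K$ in the direction $1$. From
$\ln(E^K_{i+1}/E^K_i)=Kd_i+\OO(K^2d_i^2)$ and $\sum_{j<i}d_j=t_i+\OO(h_0)$ we get
$\frac12Y\le Y^{(1)}\le2Y$. So, using \eqref{LE} if $k=1$, we have
$\LL_kY^{(k)}\ge(cK-C)Y$ for all $k$.

(iii) Define the barriers
\[
 \Phi^{(k)}:=R\,Y^{(k)}+C_2\sum_{l\le m,\;l\ne k}Z^{(l)}+
 C_1\begin{cases}P^{(k)}&\mbox{if }k\le m,\\ Y(Q+Q')&\mbox{if }k>m.\end{cases}
\]
Let $R\ge R_0$ be minimal such that $|p^{(k)}|\le\Phi^{(k)}$ everywhere for all $k$.
Then, with sums over $l\le m$, $l\ne k$,
\begin{align*}
 \LL_k\Phi^{(k)}&\ge(cK-C)RY-CC_2+(\alpha-\beta)\,C_2\sum\tilde P^{(l)},\\
 |\psi_k|&\le C_0\Bigl(1+RY+C_2+C_1\sum\tilde P^{(l)}\Bigr),
\end{align*}
where $C_0$ does not depend on $K$, $C_1$, $C_2$ or $R$. Choose $K$ with
$cK-C\ge C_0+1$, set $C_2:=C_0C_1/(\alpha-\beta)$, and take the constant $R_0$ large.
Then $\LL_k\Phi^{(k)}>|\psi_k|$. By part (i), we also have $|p^{(k)}|<\Phi^{(k)}$ for
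$i=1,N$. The same is true on mesh lines in $\pt\Omega$, where $p^{(k)}=0$.

If $R>R_0$, one of the nonnegative functions $\Phi^{(k)}\pm p^{(k)}$ vanishes at an
interior point. There $\LL_k(\Phi^{(k)}\pm p^{(k)})\le0$, a contradiction. So $R=R_0$,
and \eqref{M_bound} follows.
\end{proof}

\section{Representation of the residual}\label{sec:residual}

From now on $\eta$ is as in Theorem~\ref{thm:main}, and $w:=U^I-u$. In the next lemma
part of the residual is written as a second derivative of a small function, in the
spirit of elliptic reconstruction \cite{MN03}. This is why first differences of $U$
suffice.

\begin{lem}\label{lem:res}
In the sense of distributions,
\begin{subequations}\label{res}
\begin{equation}\label{res_a}
 Lw=F_0+\sum_{k\le m}\pt_kF_k+\eps\sum_{k\le n}\pt_k^2H_k ,
\end{equation}
where $H_k$ vanishes for $x_k=0,1$, and
\begin{equation}\label{res_b}
 \|F_k\|_\infty\lesssim\eta,\qquad\|H_k\|_\infty\lesssim\eta,\qquad
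 \|\pt_kH_k\|_\infty\lesssim\nu_k^{-1}.
\end{equation}
\end{subequations}
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:layer} and~\ref{lem:M}, $M_i\lesssim\nu^{-1}$. Fix a direction $k$.
Given values $v_1,\dots,v_{N-1}$, set $v_0:=v_1$ and $v_N:=v_{N-1}$. On
$I_i:=(t_{i-1},t_i)$, with $z:=(t-t_{i-1})/h_i$, define
\[
 \Pi_kv:=(2-3z)\,v_{i-1}+(3z-1)\,v_i\;\;\mbox{if }\gamma_i={\textstyle\frac12}h_i,
 \qquad\quad \Pi_kv:=v_i\;\;\mbox{if }\gamma_i=0 .
\]
(The first formula uses the dual basis of \cite{Woh00}.) Then, on $(0,1)$,
\begin{equation}\label{comb}
 \Pi_kv=\sum_{j=1}^{N-1}d_jv_j\delta_{t_j}+\sum_{i=1}^N\mu_i,\qquad
 \mu_i:=1_{I_i}\Pi_kv-\gamma_iv_{i-1}\delta_{t_{i-1}}-(h_i-\gamma_i)v_i\delta_{t_i}.
\end{equation}
Each $\mu_i$ has zero mass. So it is the derivative of a function supported in
$\bar I_i$ and bounded by $Ch_i(|v_{i-1}|+|v_i|)$. In parts (i) and (ii) we work on one
interior mesh line, and denote the restrictions of $U^I$ and $a_k$ to it by $V$ and $a$.

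(i) Let $v_j=-\eps(p_{j+1}-p_j)/d_j$. The first sum in \eqref{comb} is then
$-\eps V''$. The weights $d_j$ at the interior endpoints of $I_i$ are at least
$\frac14h_i$. So, with $\hat M_i:=M_{i-1}+M_i+M_{i+1}$,
\[
 h_i(|v_{i-1}|+|v_i|)\lesssim\eps\hat M_i,\qquad\min\{h_i,\nu\}\,\hat M_i\le\eta .
\]
We distinguish three cases.

If $\gamma_i=\frac12h_i$ and $h_i\le\nu$, differentiation shows that $\mu_i=\eps H''$
for
\[
 H:=-\frac{h_i^2}{2\eps}\,z(1-z)\bigl[(1-z)v_{i-1}+zv_i\bigr]\,1_{I_i}.
\]
Here $|H|\lesssim h_i\hat M_i\le\eta$ and $|H'|\lesssim\hat M_i\lesssim\nu^{-1}$.

Otherwise, if $k\le m$, then $h_i\ge c\eps$. So $\mu_i=F'$ with
$|F|\lesssim\eps\hat M_i\lesssim\eta$.

In the remaining case, $k>m$ and $h_i>\nu$. On $I_i$ we have
$|\Pi_kv|\lesssim\eps\hat M_i/h_i\le\nu\hat M_i\le\eta$. Let $q(r):=r(1-r/\nu)^2$ on
$[0,\nu]$ and $q:=0$ elsewhere, so that $q''=\delta_0+\OO(\nu^{-1})$. Using a shifted
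or reflected copy of $q$, each Dirac term of $\mu_i$ becomes $\eps H''+F_0$. Both
functions are supported in $\bar I_i$, with $|H|+|F_0|\lesssim\nu\hat M_i\le\eta$ and
$|H'|\lesssim\nu^{-1}$.

In all cases $H$ vanishes at the nodes.

(ii) Let $k\le m$ and $v_j=a(t_j)\tilde p_j$. Since $h_i\le2h_{i-1}$ and
$h_i\omega_i\le h_{i+1}$, we have $h_i(|v_{i-1}|+|v_i|)\lesssim\eta$. For (H), the
first sum in \eqref{comb} equals, on $(0,1)$,
\begin{equation}\label{comb_conv}
 \sum_{i=1}^Np_i\bigl[\gamma_i\,a(t_{i-1})\,\delta_{t_{i-1}}
   +(h_i-\gamma_i)\,a(t_i)\,\delta_{t_i}\bigr].
\end{equation}
The $i$th term differs from $1_{I_i}aV'$ by a measure with total variation $\OO(\eta)$
and mass $\OO(h_i\eta)$. So \eqref{comb_conv} differs from $aV'$ by the derivative of
a function of size $\OO(\eta)$. For (U), the first sum in \eqref{comb} is
\eqref{comb_conv} with each $\gamma_i$ replaced by $0$, plus
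$\sum_j(\hbar_j-h_j)a(t_j)p_j\delta_{t_j}$. The latter measure has total variation
$\OO(\zeta_k)$. Thus in both cases $\Pi_kv=aV'+F'$ with $|F|\lesssim\eta$.

(iii) Apply $\Pi:=\Pi_1\otimes\dots\otimes\Pi_n$ to \eqref{scheme}, and write
$\Pi=\Pi_k^\perp\Pi_k$ in the $k$th term. At a point of a mesh cell, $\Pi_k^\perp$
forms a linear combination of values on the edges of this cell in the direction $k$.
Its weights are bounded, do not depend on $x_k$, and sum to $1$. So $\Pi_k^\perp$
commutes with $\pt_k$ and preserves the form of the remainders in parts (i) and (ii).

The functions $U^I$, $a_k$, $\pt_ka_k$, $b$ and $f$ are bounded and vary by
$\OO(\eta)$ on each cell. Hence $\Pi f=f+\OO(\eta)$, $\Pi(bU)=bU^I+\OO(\eta)$ and
\[
 \Pi_k^\perp(aV')=\pt_k\Pi_k^\perp(aV)-\Pi_k^\perp(a'V)
 =a_k\pt_kU^I+\pt_k\OO(\eta)+\OO(\eta).
\]
Finally, $\Pi_k^\perp V''=\pt_k^2U^I+\pt_k^2(\Pi_k^\perp V-U^I)$. The last bracket is
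$\OO(\eta)$, vanishes for $x_k=0,1$, and its derivative in $x_k$ is
$\OO(\nu_k^{-1})$. Collecting these terms yields \eqref{res}.
\end{proof}

\begin{cor}
Let $\Omega_\sigma:=\{x\in\Omega:\ x_k<1-\sigma\mbox{ for all }k\le m\}$, where
$\sigma\in(0,1)$. Then
\begin{subequations}
\begin{equation}\label{w_Lip}
 \|\pt_kw\|_\infty\lesssim\nu_k^{-1}\qquad\mbox{for }k=1,\dots,n .
\end{equation}
If $x,x'\in\bar\Omega_\sigma$ differ only in the convective coordinates, then
\begin{equation}\label{w_mod}
 |w(x)-w(x')|\lesssim|x-x'|+\eps/\sigma+\eta .
\end{equation}
\end{subequations}
\end{cor}

\begin{proof}
Both bounds hold for $U^I$ by Lemmas~\ref{lem:layer} and~\ref{lem:M}. In \eqref{w_mod}
we use \eqref{Z_bound} for the intervals inside $[0,1-\sigma]$, and $h_iM_i\le\eta$
for the interval that contains $1-\sigma$. Now fix $\eps$ and take uniform meshes with
steps tending to $0$. For these one can let $\eta\to0$. The interpolants are
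equi-Lipschitz and, by Lemma~\ref{lem:res}, each of their limits solves
\eqref{eq:Lu}. So both bounds hold for $u$ as well.
\end{proof}

\section{Bounds for frozen-coefficient Green's functions}\label{sec:green}

Let $g(s,y)$ be the Dirichlet heat kernel of $\eps\triangle$ in a unit cube, with the
source at $y_0$. By the method of images, it is a signed sum of Gaussians centred at
the reflections $y^*$ of $y_0$. For $y$ in the cube, $r:=|y-y_0|\le|y-y^*|$. The
reflected cubes tile the space, so
\begin{equation}\label{heat}
 \|r^l\,\pt_k^jg(s,\cdot)\|_1\lesssim(\eps s)^{(l-j)/2}
 \qquad\mbox{for }s>0,\quad l=0,1,\quad j=0,1,2 .
\end{equation}
Set $\Lambda:=\ln(2+1/\eta)$. Suppose that $H$ vanishes for $y_k=0,1$, and that
$|H|\lesssim\eta$ and $|\pt_kH|\lesssim\nu^{-1}$ for some $\nu>0$. Using \eqref{heat}
with and without an integration by parts, and rescaling $s$, we get
\begin{equation}\label{heat_H}
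 \int_0^\infty e^{-\eps s/\nu^2}\Bigl|\,\eps\!\int\pt_kH\,\pt_kg\,dy\Bigr|\,ds
 \lesssim\int_0^\infty e^{-s}\min\{\eta s^{-1},s^{-1/2}\}\,ds\lesssim\eta\Lambda .
\end{equation}

In the rest of this section $m=1$. We write $a$ for $a_1$, $x$ for $x_1$ and $y$ for
$(x_2,\dots,x_n)$. Fix $(x_0,y_0)\in\Omega$, and freeze the coefficients by setting
$\bar a(x):=a(x,y_0)$ and $\bar b(x):=b(x,y_0)$. The frozen operator is
\[
 \bar L:=\bar A-\eps\triangle_y,\qquad \bar A:=-\eps\pt_x^2+\bar a\,\pt_x+\bar b .
\]
Let $\kappa(s,x)\ge0$ solve $\pt_s\kappa+\bar A^*\kappa=0$, with $\kappa=0$ at $x=0,1$
and $\kappa(0,\cdot)=\delta_{x_0}$. For $\tau\in(0,\frac12]$, and with $g$ for the
cube $(0,1)^{n-1}$, define
\[
 \bar G(x,y):=\int_0^\infty\kappa(s,x)\,g(s+\tau,y)\,ds .
\]
An expansion in a sine series in $y$ shows that $\bar G$ is Lipschitz continuous, and
smooth in $y$. It vanishes on $\pt\Omega$. As $\bar L^*(\kappa g)=-\pt_s(\kappa g)$,
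it satisfies
\begin{equation}\label{G_eq}
 \bar L^*\bar G=\delta_{x_0}(x)\,g(\tau,y).
\end{equation}
The next lemma is our counterpart of the $L_1$ bounds in \cite{FK12,FK22}.

\begin{lem}\label{lem:G}
One has
\begin{subequations}
\begin{align}
 \|\bar G\|_1+\|\pt_x\bar G\|_1+\eps\sum_{k=1}^n\|\pt_k^2\bar G\|_1
   &\lesssim\ln(1/\tau),\label{G_log}\\
 \|r\,\bar G\|_1+\|r\,\pt_x\bar G\|_1&\lesssim\sqrt\eps .\label{G_r}
\end{align}
\end{subequations}
\end{lem}

\begin{proof}
As $\bar Ae^x\ge\frac12\alpha e^x$, the parabolic maximum principle gives
$\int_0^1\kappa(s,x)\,dx\le e^{1-\alpha s/2}$. Combining this with \eqref{heat}, we
get, for $k\ge2$,
\begin{equation}\label{G_y}
 \|\bar G\|_1\lesssim1,\qquad\eps\|\pt_k^2\bar G\|_1\lesssim\ln(1/\tau),\qquad
 \|r\bar G\|_1+\eps\|r\,\pt_k^2\bar G\|_1\lesssim\sqrt\eps .
\end{equation}
For each fixed $y$, regard \eqref{G_eq} as the two-point problem
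\begin{equation}\label{G_ode}
 -\eps\pt_x^2\bar G-\bar a\,\pt_x\bar G
 =\mu:=\delta_{x_0}\,g(\tau,y)+\eps\triangle_y\bar G+(\bar a'-\bar b)\,\bar G .
\end{equation}
Its Green's function $\Gamma(x)$ with the source at $\xi$ increases for $x<\xi$, while
$0\le-\Gamma'\le\eps^{-1}e^{-\alpha(x-\xi)/\eps}$ for $x>\xi$. So
$\|\Gamma'\|_1=2\Gamma(\xi)\le2/\alpha$ (cf.\ \cite{And02}). Using \eqref{G_ode} once
more, we obtain
\[
 \|\pt_x\bar G(\cdot,y)\|_1+\eps\|\pt_x^2\bar G(\cdot,y)\|_1\lesssim\|\mu(\cdot,y)\|_1 .
\]
It remains to integrate this in $y$ with the weights $1$ and $r$, and to apply
\eqref{heat} and \eqref{G_y}.
\end{proof}

\section{The error on a general mesh. Proof of Theorem~\ref{thm:main}}\label{sec:main_proof}

\begin{proof}
(i) We start with \eqref{sum_eta}. As $P$ increases,
$\min\{h_i,\eps\}P_{i-1}\le h_iP_i$ and
$\min\{h_i,\eps\}P_{i+1}\le h_iP_i+\eps(P_{i+1}-P_i)$. So, by \eqref{M_bound}, the sum
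in \eqref{sum_eta} is at most $C(1+Z_N^{(k)}+\eps P_N)\le C$ for $k\le m$. For $k>m$
the same argument applies to the monotone sequences $Q$ and $Q'$, in view of
\eqref{Q_bound}.

We turn to \eqref{main_est}. As $\|w\|_\infty\lesssim1$ by \eqref{U_bound}, we may
assume that $\eta$ is small.
\smallskip

(ii) Let $m=1$. Let $|w|$ attain its maximum at $(x_0,y_0)\in\Omega$, and take
$\bar G$ for this point with $\tau:=\eta^2$. Test \eqref{res_a} with $\bar G$. Since
$H_k$ vanishes for $x_k=0,1$, all derivatives can be moved to $\bar G$. So
\eqref{res_b} and \eqref{G_log} give $|\langle Lw,\bar G\rangle|\lesssim\eta\Lambda$.
On the other hand, by \eqref{G_eq},
\[
 \langle Lw,\bar G\rangle=\int w(x_0,y)\,g(\tau,y)\,dy
 +\int_\Omega w\,\bigl\{(b-\bar b)\bar G-\pt_x[(a-\bar a)\bar G]\bigr\}.
\]
The first term is a Gaussian average of the odd periodic extension of $w(x_0,\cdot)$.
By \eqref{w_Lip}, it equals $w(x_0,y_0)+\OO(\sqrt\tau)$. The second term is
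$\OO(\sqrt\eps\,\|w\|_\infty)$ by \eqref{G_r}, because
$|a-\bar a|+|\pt_x(a-\bar a)|+|b-\bar b|\lesssim r$. Thus
$\|w\|_\infty\lesssim\eta\Lambda+\sqrt\eps\,\|w\|_\infty$, which gives
\eqref{main_est} for $\eps\le\eps_0$.
\smallskip

(iii) From now on $m\ge2$. We first replace the residual by a bounded one. For a
constant $\lambda\ge1$, let $w_1\in H_0^1(\Omega)$ solve $(L+\lambda/\eps)w_1=Lw$. It
exists and is bounded, since $Lw\in W^{-1,\infty}(\Omega)$; see \cite[Chapter~8]{GT}.
We rewrite this equation as
\[
 (\lambda/\eps-\eps\triangle)\,w_1
 =Lw-\sum_{k\le m}\pt_k(a_kw_1)+\Bigl(\sum_{k\le m}\pt_ka_k-b\Bigr)w_1 .
\]
The operator on the left has the Green's function
$\int_0^\infty e^{-\lambda s/\eps}g\,ds$, with $g$ for the cube $\Omega$. By
\eqref{heat}, this function and its gradient are $\OO(\lambda^{-1/2})$ in $L_1$. So
\eqref{res} and \eqref{heat_H} with $\nu=\eps$ yield
$\|w_1\|_\infty\lesssim\eta\Lambda+\lambda^{-1/2}\|w_1\|_\infty$. Fix $\lambda$ large
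and set $w_2:=w-w_1$. Then $Lw_2=\lambda w_1/\eps$, so
\begin{equation}\label{w12}
 \|w_1\|_\infty\lesssim\eta\Lambda,\qquad\|Lw_2\|_\infty\lesssim\eta\Lambda/\eps .
\end{equation}
Set $\rho:=\sqrt\eta$. If $\eps\ge\frac18\rho$, the maximum principle with the barrier
$x_1$ gives $\|w_2\|_\infty\lesssim\rho\Lambda$, and \eqref{main_est} follows. So we
assume that $\sigma:=\eps/\rho<\frac18$.
\smallskip

(iv) Next we show, by a mollification argument of Kuznetsov's type \cite{Kuz76}, that
\begin{equation}\label{interior}
 |w|\lesssim\rho\Lambda\qquad\mbox{in }\Omega_{2\sigma}.
\end{equation}
Take $\varphi\in C_0^\infty((0,1)^m)$ with $\varphi\ge0$ and $\int\varphi=1$. Let
$v^\rho(x):=\int v(x-\rho\xi)\varphi(\xi)\,d\xi$, where the shift acts on the
convective coordinates. This is defined in
$\Omega':=\{x\in\Omega_\sigma:\ x_k>\rho\mbox{ for all }k\le m\}$. By \eqref{w_mod},
\begin{equation}\label{w_shift}
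 |w(x-\rho\xi)-w(x)|\lesssim\rho\quad\mbox{in }\bar\Omega',\qquad\quad
 |w|\lesssim\rho\quad\mbox{in }\Omega_\sigma\setminus\Omega',
\end{equation}
where the second bound also uses $w=0$ for $x_k=0$. In $\Omega'$ we have
\[
 Lw^\rho-(Lw)^\rho=\sum_{k\le m}\int\bigl[a_k(x)-a_k(x-\rho\xi)\bigr]\,
 (\pt_kw)(x-\rho\xi)\,\varphi(\xi)\,d\xi+\OO(\rho).
\]
Write $(\pt_kw)(x-\rho\xi)=-\rho^{-1}\pt_{\xi_k}[w(x-\rho\xi)-w(x)]$ and integrate by
parts. Then \eqref{w_shift} shows that the right-hand side is $\OO(\rho)$. As
$\eta/\rho+\eps\eta/\rho^2\lesssim\rho$, we deduce from \eqref{res} that
\[
 Lw^\rho=\eps\sum_{k>m}\pt_k^2H_k^\rho+\OO(\rho)\qquad\mbox{in }\Omega' .
\]
For fixed $x_1,\dots,x_m$, let $W$ solve
$W-\eps\sum_{k>m}\pt_k^2W=\eps\sum_{k>m}\pt_k^2H_k^\rho$ in $(0,1)^{n-m}$ with zero
boundary values; if $m=n$, set $W:=0$. By \eqref{heat_H} with $\nu=\sqrt\eps$, the
derivatives of $W$ of order $j=0,1,2$ in $x_1,\dots,x_m$ are
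$\OO(\rho^{-j}\eta\Lambda)$. Hence
\[
 |W|\lesssim\eta\Lambda,\qquad|L(w^\rho-W)|\lesssim\rho\Lambda\qquad\mbox{in }\Omega' .
\]
The function $w^\rho-W$ vanishes on the characteristic faces of $\Omega'$. For
$k\le m$, it is $\OO(\rho\Lambda)$ on the faces $x_k=\rho$ and $\OO(1)$ on the faces
$x_k=1-\sigma$. Since $Le^{\alpha x_k/\eps}\ge0$, the maximum principle gives
\[
 |w^\rho-W|\lesssim\rho\Lambda\,(1+x_1)+\sum_{k\le m}e^{-\alpha(1-\sigma-x_k)/\eps}
 \qquad\mbox{in }\Omega' .
\]
In $\Omega_{2\sigma}$ the exponentials are at most $e^{-\alpha/\rho}\lesssim\rho$.
Together with \eqref{w_shift}, this proves \eqref{interior}.
\smallskip

(v) It remains to consider $\Omega\setminus\Omega_{2\sigma}$. There
$\Psi:=\sum_{k\le m}e^{-(1-x_k)/\sigma}$ satisfies $e^{-2}\le\Psi\le m$ and
$L\Psi\ge(\alpha-\rho)\sigma^{-1}\Psi\ge c\sigma^{-1}$. By \eqref{w12}, we have
$|Lw_2|\lesssim\rho\Lambda/\sigma$. Also $w_2=0$ on $\pt\Omega$, and
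$|w_2|\lesssim\rho\Lambda$ in $\Omega_{2\sigma}$ by \eqref{w12} and \eqref{interior}.
So the barrier $C\rho\Lambda(1+\Psi)$ yields $\|w_2\|_\infty\lesssim\rho\Lambda$. This
completes the proof of \eqref{main_est}.
\end{proof}

\section{Adaptive and Shishkin meshes. Proofs of
Theorems~\ref{thm:adapt}--\ref{thm:lower}}\label{sec:meshes}

\subsection{The adaptive algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:adapt}]
In step 2, the lengths of neighbouring intervals differ by a factor of at most $2$. So
these meshes are admissible, and \eqref{main_est} holds when the algorithm stops. Fix a
direction, and let $\ell(I)$ be the distance from an interval $I$ to $\{0,1\}$.
\smallskip

(i) We claim that on each of these meshes
\begin{equation}\label{envelope}
 M_i\lesssim1+\nu\,(\nu+\ell(I_i))^{-2}.
\end{equation}
By \eqref{M_bound}, it suffices to bound $P_i$ and $Q_i$. For $P_N$ and $Q_1$ the claim
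is clear. If $i<N$, no term of $X:=\sum_{j\ge i}h_j$ exceeds $\frac23X$. So
$\sum_{i\le j<l}h_jh_l\ge\frac16X^2$, and \eqref{P_prod} gives
$P_i\lesssim\eps(\eps+X)^{-2}$. If $i\ge2$, let $j$ be the largest index with
$t_j\le\frac23t_i$. Then $j\ge1$ and $t_{j+1}\le3t_j$, so $t_j\ge\frac29t_i$. Now
\eqref{Q_decay} and $T_j\le2\nu/t_j$ give $Q_i\lesssim\nu t_i^{-2}$. Together with
\eqref{Q_bound}, this proves \eqref{envelope}.
\smallskip

(ii) For a constant $c_1\le\frac14$, set
\[
 \phi(\ell):=c_1\min\bigl\{\eta,\;\;\eta(\nu+\ell)^2/\nu,\;\;\eta\nu+\ell\bigr\}.
\]
Wherever the second entry is smaller than the third, its slope is at most $2$. So
$\phi$ is nondecreasing with Lipschitz constant at most $1$. Let $\mathcal B$ be the
finite set of dyadic intervals $I\subset[0,1]$ with $|I|\ge\phi(\ell(I))$. We show by
induction that only members of $\mathcal B$ are bisected.

Suppose that $I_i\notin\mathcal B$ in step 2. Then $h_i\le\frac14(\nu+\ell(I_i))$, so
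each neighbour $I'$ satisfies $\nu+\ell(I')\ge\frac12(\nu+\ell(I_i))$. By
\eqref{envelope}, $\eta_{k,i}\le Cc_1\eta\le\eta$ if $c_1$ is small. So $I_i$ is not
selected by its indicator.

Suppose next that an interval $I''$ is bisected because it is more than twice as long
as a neighbour. This neighbour is a half of a previously bisected interval
$I\in\mathcal B$, which touches $I''$ and satisfies $2|I|\le|I''|$. Hence
$\phi(\ell(I''))\le\phi(\ell(I))+|I|\le|I''|$, so $I''\in\mathcal B$. This completes
the induction, and shows that the algorithm stops.
\smallskip

(iii) Each interval $I$ of the final mesh is an initial interval or a half of a member
of $\mathcal B$. In both cases $\phi(\min\{t,1-t\})\le4|I|$ for $t\in I$. Therefore
\[
 N\le8\int_0^{1/2}\frac{d\ell}{\phi(\ell)}
 \lesssim\frac1\eta+\ln\frac1{\eta\nu}\lesssim\eta^{-1}+|\ln\eps| .
\]
Every pass except the last adds a node, so the number of passes obeys the same bound.

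Finally, merge consecutive intervals, closing each group as soon as its sum of
$h_iM_i$ exceeds $\eta$. By \eqref{sum_eta}, there are at most $C\eta^{-1}$ groups in
each direction. On each cell of the resulting submesh, $U^I$ varies by at most
$2n\eta$. So interpolation on this submesh preserves \eqref{main_est}.
\end{proof}

\subsection{Shishkin meshes}

\begin{proof}[Proof of Theorem~\ref{thm:shishkin}]
Call an interval fine if it lies in one of the subintervals of length $\sigma'$ or
$\sigma''$, or if the mesh in its direction is uniform. Call it coarse otherwise. Fine
intervals satisfy $h_i\lesssim\nu N^{-1}\ln N$, so the mesh is admissible for
$N\ge N_0$. By Theorem~\ref{thm:main}, it suffices to show that one can take
$\eta=CN^{-1}\ln N$. On fine intervals, $M_j\lesssim\nu^{-1}$ gives
$\eta_{k,i}\lesssim N^{-1}\ln N$.

Let $k\le m$. If the mesh is uniform, then $\zeta_k=0$. Otherwise the first bound in
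\eqref{P_prod} yields
\[
 \eps P_{N/2+1}\le(1+2\sigma_0N^{-1}\ln N)^{1-N/2}\lesssim N^{-1}.
\]
So, by \eqref{M_bound} and \eqref{Z_bound}, we have
$\eta_{k,i}\lesssim N^{-1}+\eps P_{N/2+1}\lesssim N^{-1}$ for $i\le\frac12N$. Also
$\zeta_k\le h_{N/2}M_{N/2}\lesssim N^{-1}$.

Let $k>m$ and $\sigma''<\frac14$. Then $T_j\lesssim e^{-t_j/(2\nu)}$ for
$j\le\frac14N$. By \eqref{Q_decay}, $h_iQ_i\le T_{N/4}\lesssim N^{-1}$ for
$i>\frac14N$. Choosing a node $t_j\in[\sigma''-2\nu,\sigma''-\nu]$ in \eqref{Q_decay},
we also get $\nu Q_i\lesssim N^{-1}$ for $i\ge\frac14N$. With the mirror bounds for
$Q'$, this gives $\eta_{k,i}\lesssim N^{-1}$ on the coarse intervals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
This is the familiar numerical diffusion of upwinding. Fix $N$ and let $\eps\to0$.
Consider the nodes with indices $i_k\le\frac14N$ for $k\le m$, and $i_k=\frac12N$ for
$k>m$. The adjacent steps tend to $h:=2/N$, and $U$ is bounded. So at these nodes $U$
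tends to the solution $U^0$ of $\sum_{k\le m}D_kU^0=f$ with step $h$ and zero inflow
values. The node $x^*$ with $i_k=\frac14N$ for all $k\le m$ tends to the centre of
$\Omega$. By the Feynman--Kac formula, $u(x^*)$ tends to the value there of the
reduced solution, which is $\frac12x_1^2$ if $m=1$ and $\min_{k\le m}x_k$ if $m\ge2$.

If $m=1$, then $U^0(x^*)=h^2\sum_{i\le N/4}i=\frac18+\frac12N^{-1}$, while
$u(x^*)\to\frac18$.

If $m\ge2$, then $U^0=\mathbb{E}\min_{k\le m}X_k$, where the $X_k$ are independent and
$X_k$ is a sum of $i_k$ independent exponential variables of mean $h$. Indeed,
conditioning on the first jump of the $m$ corresponding Poisson processes gives the
difference equation. At $x^*$ each $X_k$ has mean $\frac12$ and variance $N^{-1}$. So,
by the central limit theorem,
\[
 U^0(x^*)\le{\textstyle\frac12}-{\textstyle\frac12}\,\mathbb{E}|X_1-X_2|
 \le{\textstyle\frac12}-cN^{-1/2},
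\]
while $u(x^*)\to\frac12$.
\end{proof}

\section{Generalisations}\label{sec:general}

Replacing $M_i$ by its bound \eqref{M_bound} turns \eqref{main_est} into an a priori
estimate on any admissible mesh. Theorem~\ref{thm:shishkin} for the upwind scheme also
extends to the boundary condition $u=u_D$ with $u_D\in C^{2,1}(\bar\Omega)$. To see
this, apply it to $u-u_D$ and note that $L^hu_D-Lu_D=\OO(N^{-1})$.

Our results concern linear equations in a box, and a refinement algorithm whose mesh
size contains the additive term $|\ln\eps|$. They do not cover the quasilinear
equations or the fixed-$N$ moving-mesh iteration that \cite{KS01} treats in one
dimension. We do not know whether the logarithmic factors in
Theorem~\ref{thm:shishkin}, or the bound on the number of passes in
Theorem~\ref{thm:adapt}, are sharp.

\end{document}
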